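# The amalgamation problem for regular polytopes is undecidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** The amalgamation problem asks whether two given finite regular polytopes are the facet and the vertex-figure of a polytope, whether that polytope can be finite, and whether the universal such polytope is finite. We prove that all three questions are undecidable in every rank n ≥ 4, even for one fixed vertex-figure. For n ≥ 5 the vertex-figure can be the simplex or the cube. We also obtain, in every rank n ≥ 4, a finite facet and a finite vertex-figure that can be amalgamated, but only in infinite polytopes.

## 1. Introduction

Let K and L be finite abstract regular polytopes of rank n−1 such that the vertex-figures of K are isomorphic to the facets of L. An *amalgam* of K and L is an n-polytope whose facets are all isomorphic to K and whose vertex-figures are all isomorphic to L. If a regular amalgam exists, then there is a universal one, denoted {K,L} ([Sc], [MS, Chapter 4]).

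Determining when {K,L} exists and when it is finite is the *amalgamation problem*, a central problem of the theory. It appears as Problems 8–10 in the list of Schulte and Weiss [SW]. Their Problem 12 is the case where L is a convex regular polytope, and they note that it is open even when L is a simplex.

### Previous results

- An amalgam need not exist. An example is K = {4,4}₍₃,₀₎ with L the hemicube [MS, p. 367].
- The problem is solved when L is a cross-polytope. In that case {K,L} is finite exactly when any two vertices of K are joined by an edge [MS, Theorem 8E10].
- The locally spherical and locally projective cases, and many locally toroidal cases, are classified. See [MS], [SW] and [Pa].
- If {K,L} is infinite and its group is residually finite, then there are infinitely many finite regular amalgams [MS, Theorem 4C4].

Without symmetry assumptions, local-to-global problems can be undecidable, as Bulitko [Bu] showed for graphs with prescribed neighbourhoods. I know of no earlier undecidability result for the amalgamation of regular polytopes, and of no earlier pair K, L that has amalgams but only infinite ones.

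### New results

Call L *admissible* if it is one of the following:

- a simplex or cube of rank at least 4, the 24-cell, or the 120-cell;
- the regular polyhedron {5,5}₃, the antipodal quotient of the great dodecahedron.

**Theorem 1.** Fix an admissible L. There is no algorithm that, given a finite regular polytope K, decides:

- **(a)** whether K and L have an amalgam;
- **(b)** whether they have a finite amalgam, even if a regular amalgam is known to exist;
- **(c)** whether {K,L} is finite, even if a finite regular amalgam is known to exist.

Parts (a) and (b) hold whether or not the amalgam is required to be regular.

**Theorem 2.** Fix an admissible L.

- **(a)** Some finite regular K has a regular amalgam with L, but no finite amalgam, regular or not. The group of {K,L} is then neither residually finite nor virtually torsion-free.
- **(b)** For some finite regular K, the polytope {K,L} exists and its group has unsolvable word problem.
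- **(c)** No computable function of the size of K bounds the size of the smallest finite amalgam, when there is one.

Admissible polytopes exist in all ranks at least 3, so the theorems cover amalgams of every rank n ≥ 4. This is best possible. In rank 3 the polytope {p,q} always exists, always has finite regular quotients of the same type, and is finite exactly when 1/p + 1/q > 1/2.

Together with the cross-polytope theorem, Theorem 1 settles the algorithmic status of Problem 12 of [SW] for every convex regular vertex-figure of rank at least 5. The convex vertex-figures that remain open are the tetrahedron, the 3-cube, the dodecahedron, the icosahedron and the 600-cell.

### Method

Hubard and Mochán [HM] construct polytopes from voltage assignments on edge-coloured graphs and test polytopality by intersection conditions in the voltage group. In their examples all non-trivial voltages sit on semi-edges.

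We also put voltages on semi-edges, but take them in a group G presented by finite subgroups. Each facet sees only finite subgroups of G, so K is finite and computable whatever G is. The main work is to show that the facets and vertex-figures already force every relation of the voltage construction. The result is an exact formula for the universal group as an iterated wreath product of G (Theorem 8).

The semidirect products in Section 4 are a form of the twisting construction of [MS, Chapter 8]. Section 3 uses homotopy of galleries in the sense of Tits [Ti], and is similar in spirit to the Coxeter covers of [RTV].

## 2. Preliminaries

Groups act on the right, and $g^h=h^{-1}gh$.

Regular n-polytopes correspond to *string C-groups* [MS, 2E]. These are groups generated by involutions $\rho_0,\dots,\rho_{n-1}$ such that $\rho_i$ and $\rho_j$ commute for $|i-j|>1$ and the intersection property holds. By the one-vertex case of [HM, Theorem 4.2], it suffices to check the intersection property in the form

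$$\langle\rho_0,\dots,\rho_j\rangle\cap\langle\rho_i,\dots,\rho_{n-1}\rangle=\langle\rho_i,\dots,\rho_j\rangle\quad\text{for all } i,j. \tag{1}$$

**Lemma 3.** Let Γ be generated by involutions $\rho_0,\dots,\rho_{n-1}$, where $\rho_i$ and $\rho_j$ commute for $|i-j|>1$. Suppose that $B=\langle\rho_1,\dots,\rho_{n-1}\rangle$ is a string C-group and that some retraction Γ → B kills $\rho_0$. Then Γ is a string C-group.

*Proof.* Equation (1) is trivial for i = 0. For i ≥ 1, an element of the left side is fixed by the retraction, so it lies in $\langle\rho_1,\dots,\rho_j\rangle$. Now use the intersection property of B. ∎

Write Γ(K) for the automorphism group of K. Let [K,L] be the group generated by $\rho_0,\dots,\rho_{n-1}$ subject to:

- the relations of Γ(K) on $\rho_0,\dots,\rho_{n-2}$;
- the relations of Γ(L) on $\rho_1,\dots,\rho_{n-1}$;
- the relation $[\rho_0,\rho_{n-1}]=1$.

A quotient of [K,L] that is a string C-group, and in which Γ(K) and Γ(L) embed, is the group of a regular amalgam. If [K,L] itself has these properties, it is the group of {K,L} [MS, 4A].

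**Lemma 4.** The group [K,L] acts on the flags of any amalgam of K and L, and the resulting action of Γ(K) is faithful.

*Proof.* Let $\rho_i$ send each flag to its i-adjacent flag. Since K is regular, $\rho_0,\dots,\rho_{n-2}$ act on the flags of each facet as in the regular representation of Γ(K). The same holds for vertex-figures. Finally, 0-adjacency commutes with (n−1)-adjacency. ∎

Let H be a permutation group on a finite set Ω. An element (f,π) of the wreath product $P\wr H=P^\Omega\rtimes H$ acts on P × Ω by

$$(q,x)\mapsto(q\,f(x),\,x\pi).$$

We call f(x) its *voltage at x*, and $P^\Omega$ the *base group*. We identify H with the elements whose voltages are all trivial.

The following facts are standard. Part (b) is often called Ribet's lemma.

**Lemma 5.**

- **(a)** Two homomorphisms from a perfect group to a group C that agree modulo the centre of C are equal.
- **(b)** Consider a finite direct product of at least two perfect groups. A subgroup that projects onto the product of every two factors is the whole group.
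- **(c)** If P is perfect and |Ω| ≥ 5, then $P\wr\mathrm{Alt}(\Omega)$ is perfect and all its proper normal subgroups lie in the base group.
- **(d)** Let $W=E_1*\dots*E_k$ and let Σ be a finite set. Then $(W\wr H)^\Sigma$ is generated by the copies $(E_i\wr H)_\sigma$ of $E_i\wr H$ in the factors σ ∈ Σ. It has defining relations each of which involves at most two of these subgroups.

*Proof.* (a) The homomorphisms agree on commutators.

(b) Fix a factor. For each other factor, the elements of the subgroup that are trivial there project onto the fixed factor. Iterated commutators of such elements generate the fixed factor.

(c) The group is generated by perfect subgroups, so it is perfect. Suppose a normal subgroup contains an element g that moves x. Let $q_x$ be the base element with voltage q at x and 1 elsewhere. The commutators $[[g,q_x],q'_x]$ generate the copy of P at x. So the normal subgroup contains the base group, and it is the whole group because Alt(Ω) is simple.

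(d) The required relations identify the copies of H within a factor, describe its action on each $E_i^\Omega$, and make different coordinates and different factors commute. ∎

## 3. From presentations to systems of finite groups

Let k ≥ 3. A *k-system* consists of:

- non-trivial finite perfect groups $E_1,\dots,E_k$, each generated by involutions;
- finite groups $V_1,\dots,V_k$, where $V_m$ is generated by specified embedded copies of the $E_i$ with i ≠ m.

The *group of the system* is the quotient G of $E_1*\dots*E_k$ by all relations that hold in the groups $V_m$.

A homomorphism G → Q is *locally injective* if every composite $V_m\to G\to Q$ is injective. The system is *embeddable* if such a homomorphism exists, in which case the identity of G is one. It is *finitely embeddable* if one exists with Q finite.

**Proposition 6.** Let k ≥ 3 and let $P=\langle S\mid R\rangle$ be a finite presentation.

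- **(a)** One can compute a finitely embeddable k-system whose group G is finite if P is trivial, is infinite if P is infinite, and has unsolvable word problem if P does.
- **(b)** Given $s_0\in S$ with $s_0^2\in R$, one can compute a k-system that is embeddable if and only if $s_0\ne1$ in P, and is finitely embeddable if and only if $s_0\neq1$ in some finite quotient of P.

We first prove this for k = 3.

### 3.1. Construction

Assume S is non-empty, and add to R the unreduced relators $abb^{-1}a^{-1}$ for all $a,b\in S^{\pm1}$. Draw each relator as a polygon whose sides are oriented and labelled by generators. In case (b), add one *extra monogon* labelled $s_0$. It is not a relator.

To each end of each side assign its own set of ten points, called a *chamber*. Let Δ be the union of the chambers. Partition Δ into *panels* in three ways.

1. A 1-panel is the union of the two chambers at a corner of a polygon.
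2. A 2-panel is the union of all initial chambers, or of all terminal chambers, of the sides with a given label.
3. A 3-panel is the union of the two chambers of a side.

Because of the added relators, any two chambers can be joined using only 1-panels and 2-panels.

Let $E_i\le\mathrm{Alt}(\Delta)$ be the direct product of the alternating groups on the i-panels. Let $V_m=\langle E_i:i\ne m\rangle\le \mathrm{Alt}(\Delta)$, with one exception. In case (b), form $V_2=\langle E_1,E_3\rangle$ inside $C_2\wr\mathrm{Alt}(\Delta)$ instead. There an element of $E_3$ has non-trivial voltage exactly at the points that it moves from one chamber of the extra monogon to the other, and $E_1$ has trivial voltages.

This defines a 3-system. Let G be its group.

We also assign voltages in P. When $E_3$ moves a point from the initial to the terminal chamber of a side labelled s, the voltage is s. The reverse move has voltage $s^{-1}$. All other moves have trivial voltage. For each quotient $\bar P$ of P, we claim that this defines a homomorphism

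$$G\to \bar P\wr\mathrm{Alt}(\Delta). \tag{2}$$

Consider an orbit of $\langle E_i,E_j\rangle$ on Δ, excluding the extra monogon when {i,j} = {1,3}. On this orbit there is a function λ with values in $\bar P$ such that every move from x to x′ has voltage $\lambda(x)^{-1}\lambda(x')$:

- For {1,2}, take λ = 1.
- For {2,3}, take λ = 1 on initial chambers and λ = s on terminal chambers.
- For {1,3}, such a λ exists because the polygon spells a relator.

Hence a word in $E_i,E_j$ that is trivial as a permutation has trivial voltages on this orbit. On the extra monogon the voltages lie in $\langle s_0\rangle$, which is a quotient of $C_2$. This proves the claim.

The map (2) is locally injective in case (a). It is locally injective in case (b) provided that $s_0\ne1$ in $\bar P$.

### 3.2. Transporting a 3-cycle

Two facts hold in G because they hold in the groups $V_m$:

- Elements of $E_i$ and $E_j$ with disjoint supports commute.
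- For a chamber c, the copies of Alt(c) in $E_1,E_2,E_3$ coincide.

Fix any chamber $c_0$ and two points $y,z\in c_0$. For a subset X of Δ, write $X^\circ=X\setminus\{y,z\}$. Let $E_i^\circ$ be the subgroup of $E_i$ fixing y and z. Through (2), it acts on $P\times\Delta^\circ$.

**Lemma 7.** There is an injective map $t:P\times\Delta^\circ\to G$ such that $t(1,x)=(x\,y\,z)$ for $x\in c_0^\circ$, and

$$t(\omega)^g=t(\omega g)\qquad(\omega\in P\times\Delta^\circ,\ g\in E_i^\circ).$$

*Proof.* A *gallery* is a sequence of steps between chambers. Each step has a specified type i and stays within an i-panel.

*Transport along a gallery.* For a gallery γ from $c_0$ to a chamber c, and for $x\in c^\circ$, we define $t_\gamma(x)\in G$ by induction on the length of γ. We maintain the following property for all j:

$$t_\gamma(x)^h=t_\gamma(xh)\quad\text{whenever } h\in E_j^\circ \text{ and } x,\,xh\in c^\circ. \tag{3}$$

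Such an h is the product of an element of $E_j^\circ$ fixing x and an element of $\mathrm{Alt}(c^\circ)$. So it suffices to check (3) for $h\in\mathrm{Alt}(c^\circ)$ and for 3-cycles $h\in E_j^\circ$ that fix x.

For the empty gallery put $t_\gamma(x)=(x\,y\,z)$. Then (3) follows from the two facts above.

Let γ′ extend γ by a step of type i from c to c′. For $x'\in c'^\circ$ put

$$t_{\gamma'}(x')=t_\gamma(x)^g,\qquad\text{where } x\in c^\circ,\ g\in E_i^\circ,\ xg=x'.$$

By (3) for γ, this does not depend on x and g. That gives (3) for γ′ when $h\in\mathrm{Alt}(c'^\circ)$.

Now let h be a 3-cycle fixing x′. Since $|c^\circ|\ge8$, we can choose distinct $x,x''\in c^\circ\setminus\{x'\}$ outside the support of h, and take $g=(x\,x'\,x'')$. Then h commutes with g and with $t_\gamma(x)$, so it commutes with $t_{\gamma'}(x')$. This completes the induction.

*Invariance under homotopy.* Call a closed gallery *elementary* if its types lie in {1,2} or in {2,3}, or if its types lie in {1,3} and it stays in a relator polygon. We claim that $t_{\gamma\delta}=t_\gamma$ for every elementary δ based at c.

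Take distinct $x,u,u'\in c^\circ$. Choose elements $g_1,\dots,g_r$ of the appropriate groups $E_i^\circ$ that carry x along δ and back to x, each of them fixing u and u′. Put $g=g_1\cdots g_r$, so that $t_{\gamma\delta}(x)=t_\gamma(x)^g$.

By (3), g centralizes $t_\gamma(u)$. In the relevant group $V_m$, the element g fixes x, u and u′, with trivial $C_2$-voltage if such voltages are present. So g commutes with $h=(u\,x\,u')$. Hence g centralizes $t_\gamma(u)^h=t_\gamma(x)$, which proves the claim.

It follows that elementary galleries can be inserted or deleted anywhere in γ without changing $t_\gamma$. Form the graph of chambers and steps, and attach a 2-cell along each elementary gallery. The part of types {1,2} is connected, simply connected, and contains every chamber. So the fundamental group has one generator for each side. The cells of types {2,3} identify sides with the same label, and the cells of types {1,3} impose R. Thus the voltages identify the fundamental group with P.

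Consequently $t_\gamma(x)$ depends only on x and on the voltage q ∈ P of γ. Denote it by t(q,x). It is equivariant by construction.

Finally, under (2) with $\bar P=P$, the element t(q,x) sends (1,z) to (q,x). So t is injective. ∎

### 3.3. Proof of Proposition 6 for k = 3

(a) Taking $\bar P=1$ in (2) shows that the system is finitely embeddable. If P is infinite, then so is G, because t is injective.

From a word q in $S^{\pm1}$ we can compute a word for t(q,x), and $t(q,x)=t(1,x)$ exactly when q = 1 in P. So the word problem of P reduces to that of G.

Suppose P is trivial. Given a side, choose $c_0$ in its 3-panel. The alternating group of that panel is generated by the 3-cycles (x y z), and each of them equals t(1,x). Computing t(1,x) along a gallery of types {1,2} shows that it lies in $\langle E_1,E_2\rangle$. Hence G is a quotient of $V_3$, so it is finite.

(b) Both "if" statements follow from (2). Conversely, let θ: G → Q be locally injective. Choose $c_0$ to be the initial chamber of the extra monogon, and let x lie in its terminal chamber.

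The 3-cycle (x y z) of $E_1$ equals t(1,x), while the 3-cycle (x y z) of $E_3$ equals $t(s_0,x)$. These 3-cycles are different elements of $V_2$. Therefore $\theta(t(1,x))\neq\theta(t(s_0,x))$.

Define q ∼ q′ on P by $\theta(t(q,x))=\theta(t(q',x))$. Every element of P is the voltage of a closed gallery, so equivariance makes ∼ invariant under right multiplication. Its classes are therefore the right cosets of a subgroup that does not contain $s_0$. In particular $s_0\ne1$.

If Q is finite, this subgroup has finite index. Then $s_0$ survives in the finite quotient of P by its normal core. ∎

### 3.4. From k to k+1

Given a k-system, let $E_{k+1}=\mathrm{Alt}(5)$ and put

$$V'_m=V_m\wr\mathrm{Alt}(5)\quad(m\le k),\qquad V'_{k+1}=V_k\times E_k.$$

In the wreath products, place $E_i$ in coordinate 1 for i < k, and place $E_k$ in coordinate 2. This is a (k+1)-system. The same placement defines a homomorphism from its group G′ to $G\wr\mathrm{Alt}(5)$.

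Since k ≥ 3, any two of the groups $E_i\wr\mathrm{Alt}(5)$ with i ≤ k lie in a common $V'_m$. Lemma 5(d) therefore gives a homomorphism $(E_1*\dots*E_k)\wr\mathrm{Alt}(5)\to G'$. It kills the relations of every $V_m$ in every coordinate, so it induces an inverse of the first map. Thus $G'\cong G\wr\mathrm{Alt}(5)$.

A locally injective map G → Q induces a locally injective map $G'\to Q\wr\mathrm{Alt}(5)$. A locally injective map on G′ restricts to one on a coordinate copy of G. Finiteness and solvability of the word problem are also unchanged. Proposition 6 follows by induction. ∎

## 4. From systems to polytopes

Fix an admissible L of rank n−1. Let its group be $B=\langle\rho_1,\dots,\rho_{n-1}\rangle$, its vertices 1,…,N, and its facets $F_1,\dots,F_k$. We regard facets as sets of vertices.

The base vertex $v_0$ has stabilizer $\langle\rho_2,\dots,\rho_{n-1}\rangle$. The base facet $F_1$ has stabilizer $D=\langle\rho_1,\dots,\rho_{n-2}\rangle$. Two facets are *adjacent* if they share a ridge.

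We use the following properties of L.

- **(L1)** Two adjacent facets have at least three common vertices, and no third facet contains all of these. Only the identity of B fixes a facet pointwise.
- **(L2)** The adjacency graph of the facets stays connected when any one facet is deleted.
- **(L3)** If L = {5,5}₃, only the identity fixes the intersection of two adjacent facets pointwise. If L is convex, the pointwise stabilizer of this intersection is generated by a reflection. Moreover, in the convex case any two adjacent facets belong to a triple of mutually adjacent facets whose three reflections are the involutions of a dihedral group of order 6.

Property (L2) holds in every finite connected vertex-transitive graph.

In the convex cases, ridges have dimension at least 2. The Schläfli symbol ends in 3, so exactly three facets surround each face of codimension 3. This gives (L1) and (L3).

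The polyhedron {5,5}₃ has six vertices and six faces, each face omitting a different vertex. Its group is Alt(5), acting on the six axes of the icosahedron, and a non-identity element fixes at most two vertices. This again gives (L1) and (L3).

**Theorem 8.** From a k-system with group G one can compute a finite regular polytope K and a finite alternating group H such that

$$[K,L]\cong(G\wr H)^B\rtimes B,$$

where B permutes the factors regularly. Moreover:

- **(a)** If the system is embeddable, then {K,L} exists and has this group. Otherwise K and L have no amalgam.
- **(b)** If the system is finitely embeddable, then K and L have a finite regular amalgam. Otherwise they have no finite amalgam.

The proof occupies the rest of this section.

### 4.1. The voltage assignment

Let $W=E_1*\dots*E_k$. For a set J of vertices of L, put

$$W_J=\langle E_i: J\not\subseteq F_i\rangle\le W.$$

This group is perfect, and it is generated by the groups $W_v=W_{\{v\}}$ with v ∈ J. Note that $W_{F_m}$ is the free product of the $E_i$ with i ≠ m, so it maps onto $V_m$.

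**Lemma 9.** One can compute a prime p > 6 and involutions $g_v\in W_v\wr H$ for v = 1,…,N, where $H=\mathrm{Alt}(\mathbb Z_p)$, with the following properties.

- **(i)** The images $\pi_v\in H$ of the $g_v$ have pairwise different numbers of fixed points.
- **(ii)** $\langle g_v:v\in J\rangle=W_J\wr H$ whenever |J| ≥ 3.

*Proof.* Choose disjoint non-empty finite sets $X_v$ of positive multiples of 10N, of pairwise different even sizes. Take them large enough that there are maps $\xi_v:X_v\to W_v$ whose values are involutions generating $W_v$. Put $X=\bigcup X_v$, and let $p>4\max X$ be a prime with p ≡ 1 (mod 4).

Start with the graph on $\mathbb Z_p$ whose edges of colour v are given by the reflection $x\mapsto v-x$. For each $x\in X_v$, cut the v-edge {x, v−x} into two semi-edges. Give the semi-edge at x the voltage $\xi_v(x)$. All other voltages are trivial.

Colour v now defines an involution $g_v$. Its permutation $\pi_v$ is even and has $1+2|X_v|$ fixed points, which gives (i).

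Let u, v, w be distinct colours. Before cutting, they form a connected graph because p is prime. Also, every walk with colours u,v,w,u,v,w is closed. For $x\in X_u$, the walk from x is the hexagon

$$x,\quad u-x,\quad x+v-u,\quad u-v+w-x,\quad x+v-w,\quad w-x.$$

Its only point in X is x, so only its first edge is cut. The same argument applies to cut edges of colours v and w. Hence the uncut edges of the three colours still form a connected graph.

After cutting, follow the colours u, v, w periodically. A walk that meets no cut edge closes after six steps, with trivial voltage. A walk that meets a cut edge closes after twelve steps and uses each of the two resulting semi-edges once. Indeed, after renaming the colours cyclically we may assume the edge was cut at $x\in X_u$. The walk then gives the 4-cycle

$$(x,\ \ x+w-v,\ \ u-x,\ \ u-v+w-x)$$

of $\pi_u\pi_v\pi_w$, with total voltage $\xi_u(x)$. This has two consequences.

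- The permutation $(\pi_u\pi_v\pi_w)^2$ is non-trivial and moves at most 4|X| points.
- The element $(g_ug_vg_w)^4$ lies in the base group. It has voltage $\xi_u(x)$ at each $x\in X_u$, and it has trivial voltage at some point.

The group $\langle\pi_u,\pi_v,\pi_w\rangle$ is transitive of prime degree, so it is primitive. A theorem of Jordan [DM, §3.3] states that a primitive group containing a non-trivial element that moves at most d points contains the alternating group, once its degree is large enough in terms of d. So for large p every triple generates H. We find such a p by search.

Now let |J| ≥ 3. Put $M=\langle g_v:v\in J\rangle$, and let $M_0$ be its intersection with the base group. Any two points are joined by a walk with trivial voltages. Hence, for each x, every element of $W_J$ is the voltage at x of an element of M that fixes x.

It follows that $\{f(x):f\in M_0\}$ is normal in $W_J$. By transitivity it does not depend on x. It contains all values of the $\xi_u$ with u ∈ J, so it equals $W_J$.

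For x ≠ y, the group $\{f(x):f\in M_0,\ f(y)=1\}$ is therefore normal in $W_J$ as well. By 2-transitivity it does not depend on (x,y). It also contains all values of the $\xi_u$, so it equals $W_J$.

Thus $M_0$ projects onto every pair of coordinates. By Lemma 5(b) it is the whole base group, and (ii) follows. ∎

Regard $(W\wr H)^B$ as the group of functions on B, with B acting by $f^\beta(\sigma)=f(\beta\sigma)$. Define involutions $a_v$ in this group by

$$a_v(\sigma)=g_{v\sigma}.$$

They satisfy $a_v^\beta=a_{v\beta}$.

**Lemma 10.** For |J| ≥ 3, the group $\langle a_v:v\in J\rangle$ consists of all functions f such that

- $f(\sigma)\in W_{J\sigma}\wr H$ for all σ, and
- $f(\beta\sigma)=f(\sigma)$ whenever β fixes J pointwise.

*Proof.* The group described is a direct product of perfect groups, with one factor for each restriction $\sigma|_J$. It contains the $a_v$ with v ∈ J. By Lemma 9(ii), the subgroup they generate projects onto each factor.

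Suppose it does not project onto the product of two different factors, indexed by σ and σ′. By Goursat's lemma, these factors have a common non-trivial quotient in which $g_{v\sigma}$ and $g_{v\sigma'}$ have the same image for all v ∈ J. By Lemma 5(c), this quotient has a unique maximal normal subgroup, which is the image of either base group.

So some automorphism of H sends $\pi_{v\sigma}$ to $\pi_{v\sigma'}$ for all v ∈ J. Since p > 6, automorphisms of H preserve cycle types. Lemma 9(i) then gives $\sigma|_J=\sigma'|_J$, a contradiction. Now apply Lemma 5(b). ∎

### 4.2. The facet

Define mσ by $F_m\sigma=F_{m\sigma}$. By (L1) and Lemma 10,

$$U_m:=\langle a_v:v\in F_m\rangle=\prod_{\sigma\in B}\bigl(W_{F_{m\sigma}}\wr H\bigr).$$

This group has the finite quotient

$$A_m=\prod_{\sigma\in B}\bigl(V_{m\sigma}\wr H\bigr).$$

Each β ∈ B induces an isomorphism $A_m\to A_{m\beta}$. In particular, D acts on $A_1$.

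Put $A=A_1\rtimes D$, and let $\rho_0\in A$ be the image of $a_{v_0}$. This is an involution commuting with $\rho_2,\dots,\rho_{n-2}$. Since D is transitive on $F_1$, we have $A=\langle\rho_0,\dots,\rho_{n-2}\rangle$. By Lemma 3, A is a string C-group.

Let K be the corresponding regular polytope. It is finite and computable, and its vertex-figures are isomorphic to the facets of L.

Put Γ = [K,L]. Sending $\rho_0$ to the image of $a_{v_0}$, and B to itself, respects the defining relations of Γ. So it defines a homomorphism

$$\Phi:\Gamma\to(G\wr H)^B\rtimes B.$$

In the language of [HM], Φ comes from a voltage assignment on a premaniplex with vertex set $\mathbb Z_p\times B$. Colour 0 sends (x,σ) to $(x\pi_{v_0\sigma},\sigma)$, and colour i ≥ 1 sends it to $(x,\rho_i\sigma)$. Only semi-edges of colour 0 carry non-trivial voltages.

### 4.3. The inverse of Φ

In Γ, the element $\rho_0$ commutes with the stabilizer of $v_0$ in B. So we can define $b_v=\rho_0^\beta$ for any β ∈ B with $v_0\beta=v$.

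The relations of A and their conjugates under B give homomorphisms

$$\varphi_m:U_m\to\Gamma,\qquad a_v\mapsto b_v\quad(v\in F_m).$$

Each $\varphi_m$ factors through $A_m$. The maps $\varphi_m$ and $\varphi_{m'}$ agree on $\langle a_v:v\in F_m\cap F_{m'}\rangle$. Every $U_m$ contains $H^B$.

**Lemma 11.** All the maps $\varphi_m$ agree on $H^B$.

*Proof.* It suffices to treat adjacent facets. For L = {5,5}₃, the claim follows at once from (L3) and Lemma 10.

Let L be convex. For this proof only, number a triple of facets as in (L3) by 1, 2, 3, and call the reflections $\beta_{12},\beta_{13},\beta_{23}$. We show that $\varphi_1=\varphi_2$ on $H^B$.

For Y ⊆ B and h ∈ H, let $h_Y\in H^B$ be the function equal to h on Y and to 1 elsewhere. Put $H_Y=\{h_Y:h\in H\}$. For singletons we write $h_\sigma$ and $H_\sigma$.

Fix σ ∈ B. On the six-element coset $\langle\beta_{12},\beta_{13}\rangle\sigma$, draw an *edge of type ij* between τ and $\beta_{ij}\tau$. The resulting graph is $K_{3,3}$. For an edge Y of type ij, Lemma 10 gives

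$$\varphi_i(h_Y)=\varphi_j(h_Y)=:\tilde h_Y.$$

Write $\tilde H_Y=\{\tilde h_Y:h\in H\}$. Any two types share an index, so we can compute with any two edges inside one $U_i$. In particular:

- $\tilde H_Y$ and $\tilde H_{Y'}$ commute if Y and Y′ are disjoint;
- for each single h, the elements $\tilde h_Y$ and $\tilde h_{Y'}$ always commute.

*Claim. If σ ∉ Y, then $\tilde H_Y$ centralizes $\varphi_i(H_\sigma)$ for i = 1, 2, 3.*

This is clear if i occurs in the type of Y. Otherwise, consider the two edges at σ whose types contain i. The edge Y contains only one neighbour of σ, so at least one of these two edges is disjoint from Y. Call that one Y″ and the other Y′.

Let 1 ≠ h ∈ H. Then $\tilde h_Y$ commutes with $\tilde h_{Y'}$ and with $\tilde H_{Y''}$. So for every e ∈ H it commutes with

$$[\tilde h_{Y'},\tilde e_{Y''}]=\varphi_i\bigl([h,e]_\sigma\bigr).$$

The commutators [h,e] with e ∈ H generate a non-trivial normal subgroup of H, which must be H. This proves the claim.

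Put $\sigma'=\beta_{12}\sigma$ and let j ∈ {1,2}. The path

$$\sigma',\qquad\sigma''=\beta_{j3}\sigma',\qquad\sigma'''=\beta_{12}\sigma''$$

avoids σ, and the types of both its edges contain j. The groups $H_{\{\sigma',\sigma''\}}$ and $H_{\{\sigma'',\sigma'''\}}$ have commutator $H_{\sigma''}$. So the group they generate contains $H_{\sigma'}$. By the claim, the two groups

$$C=\langle\varphi_1(H_\sigma),\varphi_2(H_\sigma)\rangle,\qquad C'=\langle\varphi_1(H_{\sigma'}),\varphi_2(H_{\sigma'})\rangle$$

therefore commute.

The edge {σ,σ′} has type 12, so

$$\varphi_1(h_\sigma)\varphi_1(h_{\sigma'})=\varphi_2(h_\sigma)\varphi_2(h_{\sigma'}).$$

Hence $\varphi_2(h_\sigma)^{-1}\varphi_1(h_\sigma)$ lies in C ∩ C′, which is central in C. By Lemma 5(a), $\varphi_1=\varphi_2$ on $H_\sigma$. Since σ was arbitrary, the lemma follows. ∎

Now let $F_m$ and $F_{m'}$ be adjacent, with intersection J. The maps $\varphi_m$ and $\varphi_{m'}$ agree on the subgroup of $\prod_\sigma(W_{J\sigma}\wr H)$ generated by $H^B$ and the $a_v$ with v ∈ J. This subgroup projects onto each factor. So its intersection with a factor is normal in that factor, and it contains H. By Lemma 5(c), the subgroup is the whole product. Thus

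$$\varphi_m=\varphi_{m'}\quad\text{on }\prod_{\sigma\in B}(W_{J\sigma}\wr H). \tag{4}$$

Fix i and σ. The subgroup $(E_i\wr H)_\sigma$ lies in $U_m$ for every m except the one with mσ = i. If two such facets are adjacent, with intersection J, then $J\sigma\not\subseteq F_i$ by (L1). So their maps agree on $(E_i\wr H)_\sigma$ by (4). By (L2), all the $\varphi_m$ that are defined on this subgroup agree on it.

Any two of the subgroups $(E_i\wr H)_\sigma$ lie in a common $U_m$, since k ≥ 3. By Lemma 5(d), the maps $\varphi_m$ therefore extend to a single homomorphism $(W\wr H)^B\to\Gamma$.

Each $\varphi_m$ factors through $A_m$. So this homomorphism kills the relations of every $V_i$ in every coordinate of every factor. It induces

$$\Psi:(G\wr H)^B\to\Gamma,\qquad a_v\mapsto b_v.$$

The $a_v$ generate the domain, by Lemma 10 applied to the set of all vertices. Hence Ψ is B-equivariant and extends to the semidirect product. The extension is inverse to Φ on generators. This proves the isomorphism in Theorem 8.

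### 4.4. Proof of Theorem 8(a) and (b)

Let G → Q be locally injective. We may assume it is onto. Then $(Q\wr H)^B\rtimes B$ is a quotient of Γ in which A and B embed. By Lemma 3 it is a string C-group, so it is the group of a regular amalgam. This amalgam is finite if Q is finite, and it is universal if the map is the identity of G.

Conversely, suppose an amalgam exists. By Lemma 4, Γ acts on its flags and $A_1$ acts faithfully. By conjugation, every $A_m$ acts faithfully.

Restrict the action to the copy of G in one coordinate of the factor σ = 1. The map from $V_m$ to this copy of G is the restriction of $A_m\to\Gamma$ to the corresponding copy of $V_m$. So we obtain a locally injective homomorphism from G to the symmetric group on the flags. That group is finite if the amalgam is finite. ∎

## 5. Proofs of Theorems 1 and 2

We use four known results.

1. Some finitely presented group has unsolvable word problem (Novikov and Boone; see [LS]).
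2. Triviality of finitely presented groups is undecidable (Adian and Rabin; see [LS]).
3. In some finitely presented group, it is undecidable whether a given word has non-trivial image in some finite quotient (Slobodskoi [Sl]; see [BW, Theorem 2.1]).
4. Some infinite finitely presented group has no non-trivial finite quotient (Higman [Hi]).

Given a finitely presented group $P_0$ and a word u in its generators, put

$$P=\langle P_0,\ e,\ s_0\mid e^2=s_0^2=1,\ \ s_0=e\,u^{-1}eu\rangle.$$

In any quotient of P where u = 1, we also have $s_0=1$.

Conversely, suppose u ≠ 1 in a quotient Q of $P_0$. Map P to the regular wreath product $C_2\wr Q$, sending e to the base element supported at the identity. Then $s_0$ maps to a base element supported at two points, so its image is non-trivial.

Apply Proposition 6(b) to P, and then Theorem 8. We obtain a computable finite regular polytope $K=K(P_0,u)$ with these properties:

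- K and L have an amalgam if and only if u ≠ 1 in $P_0$.
- K and L have a finite amalgam if and only if u ≠ 1 in some finite quotient of $P_0$.

In both statements the amalgam can be taken to be regular.

**Theorem 1(a).** Take $P_0$ from result 1.

**Theorem 2(a).** Take $P_0$ to be Higman's group, and let u be a non-trivial element $u_0$. Then {K,L} exists and there is no finite amalgam.

If its group were residually finite or virtually torsion-free, the finite subgroup A would embed in a finite quotient. As in §4.4, the system would then be finitely embeddable, so a finite amalgam would exist. This is a contradiction.

**Theorem 1(b).** Let $P_0$ be the direct product of Slobodskoi's group and Higman's group. Use the elements $(u,u_0)$, where u ranges over words in the first factor. These are always non-trivial. Such an element survives in a finite quotient exactly when u does, and this is undecidable.

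**Theorem 2(c).** A computable bound would let us decide the existence of a finite amalgam by exhaustive search, contrary to Theorem 1(b).

**Theorem 1(c).** Given a finite presentation of $P_0$, let $P=P_0*P_0$. This group is trivial if $P_0$ is trivial, and infinite otherwise. Apply Proposition 6(a) and Theorem 8. The resulting K always has a finite regular amalgam with L, and {K,L} is finite exactly when $P_0$ is trivial. By result 2 this is undecidable.

**Theorem 2(b).** Apply Proposition 6(a) and Theorem 8 to a group P from result 1. The group of {K,L} contains the finitely generated group G, whose word problem is unsolvable. ∎

## References

[BW] M. R. Bridson and H. Wilton, The triviality problem for profinite completions, *Invent. Math.* 202 (2015); arXiv:1401.2273.

[Bu] V. K. Bulitko, Graphs with prescribed environments of the vertices, *Trudy Mat. Inst. Steklov.* 133 (1973), 78–94.

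[DM] J. D. Dixon and B. Mortimer, *Permutation Groups*, Springer, 1996.

[Hi] G. Higman, A finitely generated infinite simple group, *J. London Math. Soc.* 26 (1951), 61–64.

[HM] I. Hubard and E. Mochán, All polytopes are coset geometries: characterizing automorphism groups of k-orbit abstract polytopes, arXiv:2208.00547.

[LS] R. C. Lyndon and P. E. Schupp, *Combinatorial Group Theory*, Springer, 1977, Chapter IV.

[MS] P. McMullen and E. Schulte, *Abstract Regular Polytopes*, Cambridge University Press, 2002.

[Pa] D. V. Pasechnik, Locally toroidal polytopes of rank 6 and sporadic groups, arXiv:1603.01710.

[RTV] L. Rowen, M. Teicher and U. Vishne, Coxeter covers of the symmetric groups, *J. Group Theory* 8 (2005), 139–169.

[Sc] E. Schulte, Amalgamation of regular incidence-polytopes, *Proc. London Math. Soc.* (3) 56 (1988), 303–328.

[SW] E. Schulte and A. I. Weiss, Problems on polytopes, their groups, and realizations, *Period. Math. Hungar.* 53 (2006); arXiv:math/0608397.

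[Sl] A. M. Slobodskoi, Undecidability of the universal theory of finite groups, *Algebra i Logika* 20 (1981), 207–230.

[Ti] J. Tits, A local approach to buildings, in *The Geometric Vein*, Springer, 1981, 519–547.
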